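\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An asymptotic approximant with a spin-uniform error bound for the equatorial bending angle of light due to Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of elementary expressions is constructed for the bending angle of light in the equatorial plane of a Kerr black hole. The $k$th member reproduces $4k$ orders of the weak-deflection series and every divergent term of the strong-deflection limit. It is proved to be an upper bound with relative error below $\frac12\,729^{-k}$, for all impact parameters and all spins, including extremal ones. The first two members are thus accurate to $7\times10^{-4}$ and $10^{-6}$. By contrast, the approximant of Barlow, Weinstein and Faber (2017 \textit{Class.\ Quantum Grav.} 34 135017) is shown to have unbounded error at every fixed order as the spin approaches extremality. The construction rests on an exact relation between the slopes of the Kerr and Schwarzschild bending angles, which allows one set of coefficients to serve for every spin.
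\end{abstract}

\section{Introduction}\label{sec:intro}

The angle through which a black hole turns a passing light ray is among the oldest strong-field predictions of general relativity. Darwin expressed it through elliptic integrals for a non-spinning hole \cite{Darwin}, and the spinning (Kerr) case is treated in \cite{Chandra,IH1}. These integrals can be evaluated to any precision by iterative algorithms \cite{Carlson}. Elementary formulae remain of interest because they can be differentiated and combined analytically, and because they display the dependence on spin and impact parameter.

The two ends of the range of impact parameter are well understood. Weak- and strong-deflection expansions were developed in \cite{IP} for Schwarzschild and in \cite{IH2} for Kerr black holes. Sasaki and Suzuki obtained both Schwarzschild series to all orders from a Picard--Fuchs equation \cite{SS}, and Damgaard \textit{et al} resummed the spin dependence of the Kerr weak-field coefficients \cite{Damgaard}. For prograde rays around an extremal hole, the usual logarithmic divergence gives way to a pole \cite{BWF,Feleppa}. Chowdhury recently described the crossover between these behaviors, through next-to-leading order, for rays that are both near-critical and near-extremal \cite{Chowdhury}.

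Less is known about formulae that cover the whole range. Barlow, Weinstein and Faber \cite{BWF} joined the two Kerr limits with an asymptotic approximant \cite{Barlow} made of powers and logarithms, and the method was later extended to full trajectories \cite{Beachley}. The evidence for convergence in \cite{BWF} is numerical, and the accuracy was seen to deteriorate for spins above about $0.99$. For Schwarzschild black holes, Page has given two-point Pad\'e approximants with a largest relative error of $6.4\times10^{-3}$ in the angle \cite{Page}. Pantig and \"Ovg\"un have given an elementary Schwarzschild series with a proven uniform absolute error, which falls by a factor tending to $3/2$ per term \cite{PO}. We know of no approximant for a spinning hole that matches both limits and has a proven uniform error bound.

Here we construct one. We keep the polynomial-plus-logarithm form of \cite{BWF}, but apply it to the \emph{slope} of the Schwarzschild angle. We show that the Kerr angle is an integral of this slope against a positive weight. Any relative error bound for the slope therefore holds for the Kerr angle at every spin, and the integral of our approximate slope is elementary. The resulting error falls by a factor of $3$ for each coefficient used.

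Section~\ref{sec:limits} sets out the bending integral, reduces it to the Schwarzschild problem, and collects the two limiting expansions. Section~\ref{sec:approx} gives the approximant, its coefficients and its error bounds. Section~\ref{sec:concl} summarizes the results and their scope. Appendix~\ref{sec:error} proves the error estimate on which the bounds depend.

\section{Light bending in the weak- and strong-field limits}\label{sec:limits}

We use Boyer--Lindquist coordinates and set the gravitational constant, the speed of light and the black hole mass to unity. The impact parameter $b$ is positive and the spin satisfies $-1\le a\le1$, with $a>0$ for prograde rays. Define
\begin{equation}
\Delta=r^2-2r+a^2,\qquad K=br^2-2(b-a)r,\qquad R=r^4-(b^2-a^2)r^2+2(b-a)^2r .
\end{equation}
An equatorial ray that arrives from and returns to infinity is bent through the angle \cite{Chandra,IH1}
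\begin{equation}\label{eq:alpha}
\alpha(b;a)=-\pi+2\int_{r_0}^\infty\frac{K}{\Delta\sqrt R}\,dr ,
\end{equation}
where $r_0$ is the largest root of $R$.

\subsection{The critical geodesic path}

Let $\theta=\frac13\cos^{-1}(-a)$, so that $0\le\theta\le\pi/3$. The critical impact parameter $b_c$ satisfies \cite{Chandra}
\begin{equation}\label{eq:bc}
b_c+a=6\cos\theta,\qquad b_c-a=8\cos^3\theta .
\end{equation}
In particular, $b_c\ge2$ and $b_c+a\ge3$. For $b>b_c$, the root $r_0$ is simple and lies outside the horizon. As in \cite{BWF}, we write $b'=1-b_c/b$. We also introduce
\begin{equation}\label{eq:y}
y(b)=3\sqrt3\,\frac{(b-a)^{1/2}}{(b+a)^{3/2}},\qquad x=1-y .
\end{equation}
Equation~\eqref{eq:bc} gives $y(b_c)=1$, and $d\ln y/db=(2a-b)/(b^2-a^2)$ is negative for $b>b_c$. Thus $y\to0$ is the weak limit and $x\to0$ is the strong limit, whatever the spin. As $b'\to0$, $x$ vanishes like $b'$ if $a<1$ and like $b'^2$ if $a=1$.

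\subsection{Reduction to the Schwarzschild problem}

Write $2\int_{r_0}^\infty$ in \eqref{eq:alpha} as an integral over a loop $\mathcal C$ that comes from $+\infty$, encircles $r_0$ and no other singular point, and returns to $+\infty$. The loop can be held fixed under small changes of $b$, and the integrand and its $b$-derivative are $O(r^{-2})$. We may therefore differentiate under the integral sign. Direct expansion gives
\[
\partial_bK=r^2-2r,\qquad \partial_bR=-2K,\qquad (r^2-2r)R+K^2=r^4\Delta .
\]
The factor $\Delta$ consequently cancels, leaving
\begin{equation}\label{eq:loop}
\frac{\partial\alpha}{\partial b}=\int_{\mathcal C}\frac{r^4}{R^{3/2}}\,dr .
\end{equation}
Now set $r=c\rho$, with
\[
c=\frac{b-a}{b+a},\qquad B^2=\frac{(b+a)^3}{b-a}.
\]
Then $R=c^4(\rho^4-B^2\rho^2+2B^2\rho)$, and the bracket is the Schwarzschild radial potential at impact parameter $B=3\sqrt3/y$. Comparing \eqref{eq:loop} with its own $a=0$ case, we find
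\begin{equation}\label{eq:slope}
\frac{\partial\alpha}{\partial b}(b;a)=\frac{b+a}{b-a}\,\frac{\partial\alpha}{\partial B}(B;0).
\end{equation}
Let
\[
G(y)=\frac{d}{dy}\,\alpha\big(3\sqrt3/y;\,0\big)
\]
be the slope of the Schwarzschild angle. Since $\alpha\to0$ as $b\to\infty$, integration of \eqref{eq:slope} yields
\begin{equation}\label{eq:master}
\alpha(b;a)=3\sqrt3\int_b^\infty G\big(y(s)\big)\,\frac{ds}{(s+a)^2},\qquad -1\le a\le1,\quad b>b_c .
\end{equation}
That differentiation removes poles with constant residues from an elliptic integral is classical. As far as we know, the relations \eqref{eq:slope} and \eqref{eq:master} have not been published.

\subsection{The weak deflection limit}

For $a=0$, the substitution $w=B/r$ turns $\alpha+\pi$ into the loop integral of $(1-w^2+2w^3/B)^{-1/2}$. Expanding in $1/B$ and integrating term by term, the coefficient of $B^{-n}$ is the beta integral
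\[
2^n\binom{-1/2}{n}\frac{\Gamma(\frac{3n+1}2)\,\Gamma(\frac12-n)}{\Gamma(\frac n2+1)}
=27^{n/2}\,\frac{\Gamma(\frac n2+\frac16)\,\Gamma(\frac n2+\frac56)}{2\,\Gamma(\frac n2+1)^2},
\]
where the duplication and triplication formulae have been used. This is the known all-order series \cite{SS}. It gives, for $0\le y<1$,
\begin{equation}\label{eq:weak}
G(y)=\sum_{n=1}^\infty g_ny^{n-1},\qquad
g_n=\frac{\Gamma(\frac n2+\frac16)\,\Gamma(\frac n2+\frac56)}{\Gamma(\frac n2)\,\Gamma(\frac n2+1)} .
\end{equation}
Equivalently,
\begin{equation}\label{eq:grec}
g_1=\frac4{3\sqrt3},\qquad g_2=\frac{5\pi}{18},\qquad g_{n+2}=\frac{(3n+1)(3n+5)}{9n(n+2)}\,g_n .
\end{equation}
As a check, substituting \eqref{eq:weak} into \eqref{eq:master} and expanding in $1/b$ gives
\[
\alpha=\frac4b+\frac{\frac{15\pi}4-4a}{b^2}+\frac{\frac{128}3-10\pi a+4a^2}{b^3}
+\frac{\frac{3465\pi}{64}-192a+\frac{285\pi}{16}a^2-4a^3}{b^4}+\dots,
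\]
in agreement with \cite{IH2,BWF}.

\subsection{The strong deflection limit}

By \eqref{eq:grec}, the Schwarzschild function $\Phi(y)=\pi+\alpha(3\sqrt3/y;0)$ obeys
\[
9\,\frac{d}{dy}\Big[y(1-y^2)\frac{d\Phi}{dy}\Big]-5y\,\Phi=4\sqrt3 ,
\]
which is a form of the Picard--Fuchs equation of \cite{SS}. Both exponents at $y=1$ vanish, so that $\Phi=\sum_{j\ge0}(h_j-\omega_j\ln x)x^j$ near $x=0$. Darwin's limit \cite{Darwin,IP} supplies $\omega_0=1$ and $h_0=\ln[216(7-4\sqrt3)]$. With $\omega_{-1}=h_{-1}=0$, the remaining coefficients follow from
\begin{align}
18(j+1)^2\omega_{j+1}&=(27j^2+27j+5)\,\omega_j-(9j^2-4)\,\omega_{j-1},\nonumber\\
18(j+1)^2h_{j+1}&=(27j^2+27j+5)\,h_j-(9j^2-4)\,h_{j-1}+4\sqrt3\,\delta_{j,0}\nonumber\\
&\quad+36(j+1)\,\omega_{j+1}-27(2j+1)\,\omega_j+18j\,\omega_{j-1}.\label{eq:srec}
\end{align}
For example, $\omega_1=5/18$ and $h_1=(5h_0+4\sqrt3-17)/18$. Differentiating $\Phi$ gives
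\begin{equation}\label{eq:strong}
G=\frac1x+\sum_{j=0}^\infty\Big[(j+1)\,\omega_{j+1}\ln x+\omega_{j+1}-(j+1)\,h_{j+1}\Big]x^j .
\end{equation}

For the Kerr angle at fixed spin, it is known that \cite{IH2,BWF}
\begin{equation}\label{eq:kerrstrong}
\alpha=\delta_{a,1}\frac{\sqrt3}{b'}-\gamma\ln b'+C+O(b'\ln b'),\qquad b'\to0,
\end{equation}
where $\gamma(a)$ and $C(a)$ are given in elementary form in section 2.3 of \cite{BWF}. For $a<1$, equations \eqref{eq:master} and \eqref{eq:strong} give
\[
\gamma=\frac{4\cos\theta}{\sqrt3\,(4\cos^2\theta-1)},
\]
which diverges as $a\to1$.

\section{Asymptotic approximant}\label{sec:approx}

The divergence of $\gamma$ prevents the approximant $\alpha_{{\rm A}N}$ of \cite{BWF} from being uniformly accurate. For $a<1$, that approximant is $C-\gamma\ln b'$ plus a combination of the first $N+1$ of the functions $b'\ln b',\,b',\,b'^2\ln b',\,b'^2,\dots$. The coefficients solve a linear system whose matrix is independent of spin. Its right-hand side is linear in $C$, $\gamma$ and the first $N$ weak-field coefficients, and the last of these three are bounded in $a$. At fixed $b'$, therefore,
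\[
\alpha_{{\rm A}N}=C\,\chi_1(b')+\gamma\,\chi_2(b')+O(1),\qquad a\to1^-,
\]
where $\chi_1$ and $\chi_2$ do not depend on $a$. These two functions are linearly independent, since $\chi_1\to1$ and $\chi_2\sim-\ln b'$ as $b'\to0$. Choose two values of $b'$ at which the vectors $(\chi_1,\chi_2)$ are independent. Because $\gamma\to\infty$, $\alpha_{{\rm A}N}$ is unbounded at one of these values, whereas $\alpha$ stays bounded at both. Hence
\begin{equation}\label{eq:fail}
\sup_{-1\le a<1}\ \sup_{b>b_c}\ \big|\alpha_{{\rm A}N}/\alpha-1\big|=\infty\qquad\text{for every }N .
\end{equation}

Equation~\eqref{eq:master} avoids this difficulty because $G$ does not depend on spin. For each integer $k\ge1$, we take
\begin{equation}\label{eq:Gk}
G_k(y)=\frac1x+P_k(y)+L_k(y)\ln x ,
\end{equation}
where $P_k$ and $L_k$ are polynomials of degree at most $3k-1$. Their $6k$ coefficients are fixed by requiring
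\begin{equation}\label{eq:match}
G_k-G=O(y^{4k})\quad(y\to0),\qquad G_k-G=O(x^k\ln x)\quad(x\to0).
\end{equation}
The first condition gives $4k$ linear equations, with data from \eqref{eq:grec}. The second gives $2k$ more, with data from \eqref{eq:srec} and \eqref{eq:strong}. Appendix~\ref{sec:error} shows that this system has a unique solution. The approximant for the Kerr bending angle is
\begin{equation}\label{eq:ak}
\alpha_k(b;a)=3\sqrt3\int_b^\infty G_k\big(y(s)\big)\,\frac{ds}{(s+a)^2}.
\end{equation}

For $k=1$, the system is solved by
\begin{align}
L_1&=l_0+l_1y+\big(\tfrac5{18}-l_0-l_1\big)y^2,\nonumber\\
P_1&=-d_1+(l_0-d_2)\,y+\big(\tfrac12l_0+l_1-d_3\big)y^2,\label{eq:k1}
\end{align}
where $d_n=1-g_n$ and
\[
l_0=6S_1-12S_2,\quad l_1=18S_2-8S_1,\quad S_1=d_1+d_2+d_3+\tfrac5{18}-h_1,\quad S_2=\tfrac5{18}-d_4 .
\]
In decimal form,
\[
L_1\approx0.593539-0.369298\,y+0.053536\,y^2,\qquad
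P_1\approx-0.230200+0.466204\,y-0.160172\,y^2 .
\]

\subsection{Closed form}

To evaluate \eqref{eq:ak}, set
\[
\hat a=\frac a{3\sqrt3},\qquad v=\frac{6\sqrt3}{b+a+\sqrt{b^2-a^2}},\qquad u=\sqrt{\frac{b-a}{b+a}}=1-\hat av .
\]
Then $3\sqrt3/(b+a)=v(1-\hat av/2)$, and $y$ becomes the cubic $Y(v)=v(1-\hat av)(1-\hat av/2)$. Therefore
\begin{equation}\label{eq:akv}
\alpha_k=\int_0^vG_k\big(Y(w)\big)\,(1-\hat aw)\,dw .
\end{equation}
Suppose first that $0<|a|<1$. The equation $Y=1$ is equivalent to $u-u^3=2\hat a$, and this leads to
\[
1-Y(w)=\prod_{j=0}^2\Big(1-\frac w{w_j}\Big),\qquad
\frac{1-\hat aw}{1-Y(w)}=\sum_{j=0}^2\frac{\gamma_j}{w_j-w},
\]
with
\[
u_j=\frac2{\sqrt3}\cos\Big(\theta+\frac{2\pi j}3\Big),\qquad w_j=\frac2{u_j(1+u_j)},\qquad \gamma_j=\frac{2u_j}{3u_j^2-1}.
\]
Define the polynomials
\[
\tilde P(v)=\int_0^vP_k\big(Y(w)\big)(1-\hat aw)\,dw,\qquad
\tilde L(v)=\int_0^vL_k\big(Y(w)\big)(1-\hat aw)\,dw .
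\]
Integrating the logarithmic term of \eqref{eq:akv} by parts, we obtain
\begin{equation}\label{eq:closed}
\boxed{\;\alpha_k=\tilde P(v)+\sum_{j=0}^2\left\{\big[\tilde L(v)-\tilde L(w_j)-\gamma_j\big]\ln\Big(1-\frac v{w_j}\Big)-\int_0^v\frac{\tilde L(w)-\tilde L(w_j)}{w-w_j}\,dw\right\}.\;}
\end{equation}
The remaining integrand is a polynomial. At every order, then, $\alpha_k$ consists of polynomials in $v$ and the same three logarithms.

The three excluded spins are removable singularities of \eqref{eq:closed}, since \eqref{eq:akv} is continuous in $a$. For $a=0$, only the term $j=0$ is present, with $w_0=\gamma_0=1$. For $a=\pm1$, two of the $u_j$ merge at $u_*=a/\sqrt3$, and the sum $-\sum_j\gamma_j\ln(1-v/w_j)$ is replaced by
\begin{equation}\label{eq:ext}
\frac23\Big(\frac1{u-u_*}-\frac1{1-u_*}\Big)+\frac4{9u_*}\ln\frac{(1-u_*)(u+2u_*)}{(u-u_*)(1+2u_*)} .
\end{equation}
For $a=1$, this contains the pole $\sqrt3/b'$ of \eqref{eq:kerrstrong}. For small $\kappa=\sqrt{1-a^2}$ and $a>0$, we have $\gamma_0\sim-\gamma_2\sim1/\kappa$ and $u_0-u_2\sim2\kappa/3$. The two merging logarithms then give $\kappa^{-1}\ln[1+2\sqrt3\,\kappa/(b-b_c)]$ when $b-b_c$ is of order $\kappa$. This is the leading crossover law of \cite{Chowdhury}.

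\subsection{Accuracy}

Appendix~\ref{sec:error} establishes that, for $0<y<1$ and with $t=\sqrt x$,
\begin{equation}\label{eq:key}
G\ge\frac{g_1}x,\qquad 0<G_k-G\le16^{-k}\,t^{2k-1}(1-t)^{4k}.
\end{equation}
These inequalities lead to our main result.

\medskip
\noindent\textbf{Theorem.} \textit{For every $k\ge1$, every $-1\le a\le1$ and every $b>b_c$,}
\begin{equation}\label{eq:main}
0<\frac{\alpha_k}\alpha-1<\frac12\,729^{-k},\qquad
0<\frac{\partial_b\alpha_k}{\partial_b\alpha}-1<\frac12\,729^{-k},\qquad
0<\alpha_k-\alpha<7\cdot729^{-k}.
\end{equation}
\textit{Moreover, for each fixed $a$ there is a constant $e_k(a)$ such that}
\begin{equation}\label{eq:orders}
\alpha_k-\alpha=O(b^{-4k-1})\quad(b\to\infty),\qquad
\alpha_k-\alpha=e_k+O(b'^{\,k+1}\ln b')\quad(b'\to0).
\end{equation}

\noindent\textit{Proof.} On $[0,1]$ we have $t(1-t)^2\le4/27$, $t^3(1-t)^4\le3^34^4/7^7$ and $t(1-t)^4\le4^4/5^5$. Since $16^{-k}(4/27)^{2k-2}=(729/16)\,729^{-k}$, the bounds \eqref{eq:key} give
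\begin{align}
0<\frac{G_k-G}G&\le\frac{3\sqrt3}4\cdot\frac{729}{16}\cdot\frac{3^34^4}{7^7}\;729^{-k}<0.497\cdot729^{-k},\label{eq:rel}\\
0<G_k-G&\le\frac{729}{16}\cdot\frac{4^4}{5^5}\;729^{-k}<3.74\cdot729^{-k}.\label{eq:abs}
\end{align}
By \eqref{eq:master} and \eqref{eq:ak}, the ratio of the slopes is $G_k/G$, so \eqref{eq:rel} is the second claim in \eqref{eq:main}. The weight in those two integrals is positive, so \eqref{eq:rel} also gives the first claim.

The difference $\alpha_k-\alpha$ increases as $b$ decreases. By \eqref{eq:abs}, its limit is
\begin{equation}\label{eq:ek}
e_k=3\sqrt3\int_{b_c}^\infty\frac{(G_k-G)\big(y(s)\big)}{(s+a)^2}\,ds<\frac{3\sqrt3}{b_c+a}\cdot3.74\cdot729^{-k}.
\end{equation}
The third claim follows from $b_c+a\ge3$. Finally, \eqref{eq:orders} is obtained by integrating \eqref{eq:match}, using $y=O(1/b)$ and $x=O(b')$. \hfill$\square$

\medskip
The theorem encloses the exact angle between $\alpha_k/(1+\frac12\,729^{-k})$ and $\alpha_k$. Table~\ref{tab} lists the resulting guarantees. The base $729$ is exact for this sequence, as shown at the end of Appendix~\ref{sec:error}.

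\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$k$ & coefficients & weak-field orders matched & bound on relative error\\
\hline
1 & 6 & 4 & $6.9\times10^{-4}$\\
2 & 12 & 8 & $9.5\times10^{-7}$\\
3 & 18 & 12 & $1.3\times10^{-9}$\\
5 & 30 & 20 & $2.5\times10^{-15}$\\
\hline
\end{tabular}
\caption{Values of the bound \eqref{eq:main}, rounded up. Each holds for all spins and all impact parameters.}
\label{tab}
\end{table}

The approximant $\alpha_1$ matches as many weak-field orders as $\alpha_{\rm A4}$ of \cite{BWF}. At the single spin $a=1$, the error of order $10^{-6}$ reported there is smaller than our bound for $k=1$. Over the full range of spin, however, the worst error of $\alpha_{\rm A4}$ is infinite by \eqref{eq:fail}, while that of $\alpha_1$ is below $0.07\%$. For Schwarzschild black holes, the bound for $\alpha_1$ is nine times smaller than the largest relative error of the Pad\'e approximant in \cite{Page}. An absolute accuracy of $10^{-10}$ is guaranteed here by 24 coefficients ($k=4$) for all spins, whereas the stopping rule of \cite{PO} calls for 45 terms at zero spin.

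By \eqref{eq:orders}, $\alpha_k$ has the exact divergent terms of \eqref{eq:kerrstrong}, but its constant term is too large by $e_k$. This offset can be removed. It is known in closed form, being the difference between the constant term of \eqref{eq:closed} and $C(a)$. Define
\[
\hat\alpha_k=\alpha_k-e_k\,\Theta\Big(\frac{b_c+a}{b+a}\Big),\qquad
\Theta(\eta)=\frac{\int_0^\eta s^{4k}(1-s)^k\,ds}{\int_0^1s^{4k}(1-s)^k\,ds}.
\]
The polynomial $\Theta$ is $O(\eta^{4k+1})$ at $\eta=0$ and $1+O((1-\eta)^{k+1})$ at $\eta=1$. Thus $\hat\alpha_k$ satisfies \eqref{eq:orders} with no offset.

To bound its error, use $s^{4k}\le\eta s^{4k-1}$ in the numerator of $\Theta$, which gives $\Theta\le\frac{5k+1}{4k}\eta\le\frac32\eta$. Also, $G\ge g_1$ implies $\alpha\ge4/(b+a)$. Together with \eqref{eq:ek}, these give $e_k\Theta/\alpha<7.3\cdot729^{-k}$. Since $\hat\alpha_k-\alpha$ is the difference of the positive quantities $\alpha_k-\alpha$ and $e_k\Theta$, we conclude that
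\begin{equation}
\big|\hat\alpha_k/\alpha-1\big|<8\cdot729^{-k}
\end{equation}
for all spins and impact parameters.

\section{Conclusions}\label{sec:concl}

We have shown that the equatorial Kerr bending angle is a positive integral of a single spin-independent function, the slope of the Schwarzschild angle. Approximating that function from both of its limits produces the elementary formula \eqref{eq:closed}. The formula matches the weak- and strong-deflection expansions to any chosen order and converges geometrically, uniformly in impact parameter and spin. The same relative error bound holds for the slope of the angle, which enters the magnification of lensed images. The loss of accuracy near extremality reported in \cite{BWF} does not occur.

The results concern equatorial rays with both ends at infinity; inclined rays and finite distances are not covered. The bounds are analytical and assume exact arithmetic, and we make no claim about computing time. Close to $a=0$ and $a=\pm1$, individual terms of \eqref{eq:closed} are large and cancel, so a floating-point implementation should expand about those spins.

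\begin{thebibliography}{99}
\bibitem{Darwin} Darwin C 1959 \textit{Proc. R. Soc. Lond.} A \textbf{249} 180
\bibitem{Chandra} Chandrasekhar S 1983 \textit{The Mathematical Theory of Black Holes} (Oxford University Press)
\bibitem{IH1} Iyer S V and Hansen E C 2009 Light's bending angle in the equatorial plane of a Kerr black hole, arXiv:0907.5352
\bibitem{Carlson} Carlson B C 1995 \textit{Numer. Algorithms} \textbf{10} 13
\bibitem{IP} Iyer S V and Petters A O 2007 \textit{Gen. Relativ. Gravit.} \textbf{39} 1563
\bibitem{IH2} Iyer S V and Hansen E C 2009 Strong and weak deflection of light in the equatorial plane of a Kerr black hole, arXiv:0908.0085
\bibitem{SS} Sasaki T and Suzuki H 2020 Bending of light and inhomogeneous Picard--Fuchs equation, arXiv:2009.03713
\bibitem{Damgaard} Damgaard P H, Hoogeveen J, Luna A and Vines J 2022 Scattering angles in Kerr metrics, arXiv:2208.11028
\bibitem{BWF} Barlow N S, Weinstein S J and Faber J A 2017 \textit{Class. Quantum Grav.} \textbf{34} 135017, arXiv:1701.05828
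\bibitem{Feleppa} Feleppa F, Bozza V and de Graaf W M 2026 Gravitational lensing by extremal rotating black holes in the strong deflection limit, arXiv:2606.29418
\bibitem{Chowdhury} Chowdhury S 2026 Uniform strong-deflection lensing in near-extremal Kerr, arXiv:2610.02900
\bibitem{Barlow} Barlow N S \textit{et al} 2017 \textit{Q. J. Mech. Appl. Math.} \textbf{70} 21
\bibitem{Beachley} Beachley R J, Mistysyn M, Faber J A, Weinstein S J and Barlow N S 2018 Accurate closed-form trajectories of light around a Kerr black hole using asymptotic approximants, arXiv:1807.00055
\bibitem{Page} Page D N 2026 Two-point Pad\'e approximants for the deflection of light in the Schwarzschild black hole metric, arXiv:2604.19952
\bibitem{PO} Pantig R C and \"Ovg\"un A 2026 An elementary-moment series with a uniform truncation bound for Schwarzschild light deflection, arXiv:2612.44157
\bibitem{NS} Nikishin E M and Sorokin V N 1991 \textit{Rational Approximations and Orthogonality} (American Mathematical Society)
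\bibitem{Lebedev} Lebedev N N 1972 \textit{Special Functions and Their Applications} (Dover)
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{The error of the approximate slope}\label{sec:error}

This appendix proves that $G_k$ exists, is unique, and satisfies \eqref{eq:key}. The use of orthogonality to express the remainder is standard in Hermite--Pad\'e approximation \cite{NS}. The identities quoted for the hypergeometric function $F={}_2F_1$ and for Legendre functions are classical \cite{Lebedev}.

\subsection{An integral representation of the slope}

For $z>0$, let
\[
U(z)=\frac5{18z}\,F\big(\tfrac16,\tfrac56;2;1-z^2\big).
\]
Pfaff's transformation gives $U=\frac5{18}z^{-8/3}F(\frac56,\frac{11}6;2;1-z^{-2})$. Put $p=z^{-2}$ and $\nu=\frac n2+\frac56$, and integrate the resulting positive series term by term. For $n\ge1$,
\begin{align*}
\int_1^\infty U(z)\,z^{-n}\,dz&=\frac5{36}\int_0^1p^{\nu-1}F\big(\tfrac56,\tfrac{11}6;2;1-p\big)\,dp
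=\frac5{36}\sum_{j=0}^\infty\frac{(\frac56)_j(\frac{11}6)_j}{(j+1)!\,(\nu)_{j+1}}\\
&=1-F\big(-\tfrac16,\tfrac56;\nu;1\big)=1-g_n ,
\end{align*}
where the last step is Gauss's summation formula. Multiplying by $y^{n-1}$ and summing, we obtain
\begin{equation}\label{eq:cauchy}
G(y)=\frac1x-\int_1^\infty\frac{U(z)}{z-y}\,dz .
\end{equation}
Since $U>0$ for $z\ge1$, the $g_n$ increase with $n$. Hence $G\ge g_1/x$, which is the first part of \eqref{eq:key}.

We also need a representation of $U$ itself. Euler's integral gives, up to positive constant factors,
\begin{align*}
F\big(\tfrac16,\tfrac56;2;1-z^2\big)&\propto\int_0^1s^{-1/6}\Big(1+\frac{sz^2}{1-s}\Big)^{-1/6}ds,\\
(1+X)^{-1/6}&\propto\int_0^1\frac{p^{-5/6}(1-p)^{-1/6}}{1+pX}\,dp .
\end{align*}
Thus $zU(z)$ is a positive superposition of the functions $\tau^2/(z^2+\tau^2)$, with $\tau^2=(1-s)/(ps)$. The total weight is the value at $z=0$, namely $\frac5{18}F(\frac16,\frac56;2;1)=1/\pi$. There is therefore a probability measure $\sigma$ on $(0,\infty)$ such that
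\begin{equation}\label{eq:U}
U(z)=\frac1\pi\int_0^\infty\Big[\frac1z-\operatorname{Re}\frac1{z+i\tau}\Big]\,d\sigma(\tau).
\end{equation}

\subsection{Existence and uniqueness}

It is convenient to treat arbitrary integers $k,m\ge1$; the main text uses $m=2k$. We seek polynomials $P$ and $L$ of degree less than $k+m$ for which
\[
E(y)=\frac1x+P(y)+L(y)\ln x-G(y)
\]
is $O(y^{2m})$ as $y\to0$ and $O(x^k\ln x)$ as $x\to0$.

The difference of two solutions has the form $P+L\ln x$ and is $O(x^k\ln x)$, so both of its polynomials are divisible by $x^k$. The quotient is a combination of $x^j$ and $x^j\ln x$ with $0\le j<m$. It is annihilated by the operator $\prod_{j<m}(x\,d/dx-j)^2$, which has order $2m$ and is regular at $x=1$. The quotient also has a zero of order $2m$ there, so it vanishes identically. This proves uniqueness.

For existence, let $T$ be the Taylor polynomial of $U$ of degree $k-1$ at $z=1$. For $0<\lambda\le1$, define
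\[
f(\lambda)=\lambda^{m-1}\,\frac{U(z)-T(z)}{(1-z)^k}\bigg|_{z=1/\lambda}.
\]
The corresponding Taylor remainder of $1/(z+i\tau)$ is $(1-z)^k/[(1+i\tau)^k(z+i\tau)]$. Equation~\eqref{eq:U} then gives
\begin{equation}\label{eq:f}
f(\lambda)=\frac1\pi\int_0^\infty\Big[\lambda^m-\operatorname{Re}\frac{\lambda^m}{(1+i\tau)^k(1+i\tau\lambda)}\Big]\,d\sigma(\tau),
\end{equation}
so $f$ is bounded and smooth on $(0,1]$. Let $q$ be its orthogonal projection in $L^2(0,1)$ onto the polynomials of degree less than $m$. Set
\[
L(z)=T(z)+(1-z)^kz^{m-1}q(1/z),\qquad M(z)=(1-z)^kz^m ,
\]
and define
\begin{equation}\label{eq:E}
E(y)=M(y)\int_1^\infty\frac{U(z)-L(z)}{M(z)\,(z-y)}\,dz
=x^ky^m\int_0^1\frac{f(\lambda)-q(\lambda)}{1-\lambda y}\,d\lambda .
\end{equation}
The second form is $O(y^{2m})$ by orthogonality, and $O(x^k\ln x)$ because $f-q$ is bounded.

It remains to show that this $E$ has the required form. Cut off the first integral in \eqref{eq:E} at $z=Z$. Both $[M(y)-M(z)]/(z-y)$ and $[L(y)-L(z)]/(z-y)$ are polynomials in $y$ of degree less than $k+m$. Up to such a polynomial, the truncated expression therefore equals
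\[
\int_1^Z\frac{U(z)}{z-y}\,dz+L(y)\ln x-L(y)\ln\Big(1-\frac yZ\Big).
\]
Let $Z\to\infty$. A pointwise limit of polynomials of bounded degree is a polynomial obeying the same degree bound. With \eqref{eq:cauchy}, this shows that $E=1/x+P+L\ln x-G$ for some $P$ of degree less than $k+m$.

\subsection{The sign and size of the error}

Square brackets denote divided differences. The $m$th divided difference of $\lambda^m/(1+i\tau\lambda)$ at $\lambda_0,\dots,\lambda_m$ is $\prod_j(1+i\tau\lambda_j)^{-1}$. From \eqref{eq:f},
\[
f[\lambda_0,\dots,\lambda_m]=\frac1\pi\int_0^\infty\Big[1-\operatorname{Re}\Big\{(1+i\tau)^{-k}\prod_{j=0}^m(1+i\tau\lambda_j)^{-1}\Big\}\Big]\,d\sigma(\tau).
\]
The quantity in braces has modulus less than $(1+\tau^2)^{-1/2}$. Consequently,
\begin{equation}\label{eq:dd}
D<f[\lambda_0,\dots,\lambda_m]<\frac2\pi,\qquad
D=\frac1\pi\int_0^\infty\big[1-(1+\tau^2)^{-1/2}\big]\,d\sigma(\tau)>0,
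\end{equation}
for all nodes in $(0,1]$. The constant $D$ is independent of $k$ and $m$.

Let $\psi(\lambda)=1/(1-\lambda y)$ with $0<y<1$. Its $m$th divided differences, $y^m\prod_j(1-\lambda_jy)^{-1}$, are positive. Let $\varphi$ be any bounded smooth function on $(0,1]$ with positive $m$th divided differences, and let $\bar\varphi$ be its projection onto the polynomials of degree less than $m$. By orthogonality, $\varphi-\bar\varphi$ has at least $m$ zeros $\lambda_1,\dots,\lambda_m$ in $(0,1)$, so $\bar\varphi$ interpolates $\varphi$ at these points. Orthogonality also lets us subtract from $\psi$ its own interpolating polynomial at the same points. Newton's remainder formula then gives
\[
\int_0^1(\varphi-\bar\varphi)\,\psi\,d\lambda
=\int_0^1\varphi[\lambda_1,\dots,\lambda_m,\lambda]\;\psi[\lambda_1,\dots,\lambda_m,\lambda]\prod_{j=1}^m(\lambda-\lambda_j)^2\,d\lambda>0 .
\]
By \eqref{eq:dd}, this applies to $\varphi=f-D\lambda^m$ and to $\varphi=\frac2\pi\lambda^m-f$. The function $\lambda^m$ minus its projection is the monic Legendre polynomial $p_m$ on $[0,1]$. Inserting the two inequalities into \eqref{eq:E}, we find
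\begin{equation}\label{eq:sandwich}
D\,x^kJ_m(y)<E(y)<\frac2\pi\,x^kJ_m(y),\qquad
J_m(y)=y^m\int_0^1\frac{p_m(\lambda)}{1-\lambda y}\,d\lambda .
\end{equation}

Neumann's integral expresses $J_m$ through the Legendre function of the second kind:
\[
J_m=\frac{2y^{m-1}}{\binom{2m}m}\,Q_m(\cosh\xi),\qquad
Q_m(\cosh\xi)=\int_\xi^\infty\frac{e^{-(m+1/2)s}\,ds}{\sqrt{2\cosh s-2\cosh\xi}},
\]
where $\cosh\xi=2/y-1$. In particular $J_m>0$, so $E>0$. In terms of $t=\sqrt x$, we have $y=1-t^2$, $e^{-\xi}=(1-t)/(1+t)$ and $\sinh\xi=2t/y$. The convexity bound $\cosh s-\cosh\xi\ge(s-\xi)\sinh\xi$ gives
\[
Q_m(\cosh\xi)\le e^{-(m+1/2)\xi}\sqrt{\frac\pi{(2m+1)\sinh\xi}} .
\]
Combining this with Wallis's inequality $\binom{2m}m\ge4^m/\sqrt{\pi(m+\frac12)}$ and with $1+t\ge2\sqrt t$ yields
\[
J_m\le\frac{\pi\,4^{-m}(1-t)^{2m}}{(1+t)\sqrt t}\le\frac\pi2\,\frac{4^{-m}(1-t)^{2m}}t .
\]
Hence
\begin{equation}\label{eq:final}
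0<E(y)\le4^{-m}\,t^{2k-1}(1-t)^{2m}.
\end{equation}
Setting $m=2k$ gives the second part of \eqref{eq:key}.

\subsection{Sharpness}

Restrict the integral for $Q_m$ to $\xi\le s\le\xi+1/m$. This shows that $Q_m$ is at least a positive constant times $e^{-m\xi}/m$, uniformly on compact subsets of $0<y<1$. Since $\binom{2m}m\le4^m$, the lower bound in \eqref{eq:sandwich} agrees there with \eqref{eq:final} up to a factor of order $m$.

For $m=2k$, it follows that $E^{1/k}\to t^2(1-t)^4/16$ locally uniformly. This limit attains its maximum, $1/729$, at $y=8/9$. Therefore $(\alpha_k-\alpha)^{1/k}\to1/729$ for every spin and every $b$ with $y(b)>8/9$.

For general $k$ and $m$, the factor $4^{-m}t^{2k}(1-t)^{2m}$ equals $9^{-(k+m)}$ at $t=1/3$, and this point is its maximum only when $m=2k$. The division of conditions in \eqref{eq:match} thus gives the best exponential rate available to the form \eqref{eq:Gk} by matching at the two limits in this way.

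\end{document}
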